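\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\oev}{\overline{ev}}

\begin{document}

\title[Separating real components: a parity argument]{A parity argument for the separation of real components by cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
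We give short proofs of the theorems of Benoist and Lerbet on separating the components of a real algebraic variety $X$ by equivariant or unramified cohomology classes. All the obstructions come from counting, modulo $2$, the fixed points of a manifold of dimension $\dim X$ that maps equivariantly to $X(\Cb)$. An explicit quotient of a power of an elliptic curve shows that integral classes of degree $\dim X$ need not separate the components.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ denotes a smooth real algebraic variety of pure dimension $d\geq 1$, and $G=\{1,c\}$ acts on $X(\Cb)$ by complex conjugation. A cohomology class of $X$ has a value in $\Z/2$ on each connected component of $X(\R)$. In which degrees can these values be chosen freely? Benoist and Lerbet \cite{BL} have studied this question for equivariant and for unramified cohomology. We give simpler proofs of their two theorems on it, which keep here the numbers \ref{thA} and \ref{thB} that they carry in \cite{BL}.

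\subsection{Equivariant cohomology}

Write $\Z(j)$ for $\Z$ with $c$ acting as $(-1)^j$. Restricting classes to real points defines
\begin{align*}
\oev^j_X&:\Hr^j_G(X(\Cb),\Z/2)\to\Hr^0(X(\R),\Z/2)&&(j\geq0),\\
\ev^j_X&:\Hr^j_G(X(\Cb),\Z(j))\to\Hr^0(X(\R),\Z/2)&&(j\geq1).
\end{align*}
The images of $\oev^{d-1}_X$, $\ev^d_X$ and $\oev^d_X$ form an increasing chain. The last of them is known from \cite[Corollary 3.2]{Kra} and \cite[Theorem 2.8]{vH}.

\begin{thm}[Krasnov, van Hamel]\label{thK}
The map $\oev^d_X$ is always onto.
\end{thm}

Our main concern is the following result on the two preceding terms.

\begin{thm}[Benoist--Lerbet; proved in \S\S\ref{parThom}--\ref{partori}]\label{thA}\leavevmode
\begin{enumerate}
\item The map $\ev^d_X$ is onto whenever $\Hr^{d+1}(X(\Cb),\Z)$ has no $2$-torsion.
\item In each dimension $d\geq1$, some smooth projective $X$ has no $2$-torsion in $\Hr^{d+1}(X(\Cb),\Z)$ and has $\oev^{d-1}_X$ not onto.
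\item In each dimension $d\geq2$, some smooth projective $X$ has $\ev^d_X$ not onto.
\end{enumerate}
\end{thm}

The hard part is (iii). In \cite{BL}, the duality theorem \cite[Theorem 1.12]{BW} of Benoist and Wittenberg is used to control the image of $\Hr^*_G(X(\Cb),\Z/2)$ in the total cohomology of $X(\R)$. This is combined with a Stiefel--Whitney class computation on a real Enriques surface, whose existence comes from the classification in \cite{DIK}.

We need none of these. We restrict classes to a closed $d$-manifold $T$ on which $G$ has only finitely many fixed points. There, the sum of the values of a class of degree $d$ is its integral modulo $2$. For (ii), $T$ is the torus of purely imaginary points of $(\Cb/\Z[i])^d$. For (iii), we divide this variety by a free involution that changes the sign of the homology class of $T$. The proof uses only Thom classes and long exact sequences.

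The examples of \cite{BL} can be treated in the same way. In particular, we recover in \S\ref{parEnriques} the criterion of Benoist and Lerbet for Enriques surfaces.

\subsection{Unramified cohomology}

Let $\Hr^j_{\nr}(X,M)$ be the group of global sections of the Zariski sheafification of $U\mapsto \Hr^j_G(U(\Cb),M)$. For $M=\Z/2$ and $M=\Z(j)$, it carries evaluation maps $\oev^j_{\nr,X}$ and $\ev^j_{\nr,X}$, whose study goes back to Colliot-Th\'el\`ene and Parimala \cite{CP}.

\begin{thm}[Benoist--Lerbet; proved in \S\ref{parexamples}]\label{thB}\leavevmode
\begin{enumerate}
\item In dimensions $d=2$ and $d=3$, some smooth projective $X$ has $\ev^d_{\nr,X}$ not onto.
\item For a smooth complete intersection of two quadrics with disconnected real locus, $\oev^{d-1}_{\nr,X}$ is not onto if $d\leq3$, while $\ev^{d-1}_{\nr,X}$ is onto if $d\geq4$.
\item For a smooth cubic hypersurface with disconnected real locus, $\oev^{d-1}_{\nr,X}$ is not onto if $d\leq3$ or if $X$ is a very general fourfold, while $\ev^{d-1}_{\nr,X}$ is onto if $d\geq5$.
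\item For an abelian variety with $2^d$ real components, $\oev^{d-1}_{\nr,X}$ is not onto if $d\leq3$ or if $X$ is a very general principally polarized fourfold.
\end{enumerate}
\end{thm}

As usual, ``very general'' excludes countably many proper subvarieties of the parameter space. Like \cite{BL}, we rely on Bloch--Ogus theory and on known results about cycles on the complex varieties in (ii)--(iv). The constructions in the derived category of \cite[\S3.1]{BL} are replaced by one exact sequence (Proposition~\ref{propsurj}). We also avoid the lifting criteria of \cite[Theorem 3.8]{BL}, real Enriques surfaces, and the connectedness of moduli spaces of real abelian varieties.

\subsection{Sources and scope}

Lemma \ref{lemThom} is the argument of \cite[Remark 1.6\,(ii)]{BW}. Lemma \ref{lemparity} is an elementary case of the classical localization formula (see \cite[\S5.3]{AP}). The proofs of Theorem \ref{thA}\,(i) and of Lemma \ref{lempurity} are essentially those of \cite{BL}. We reprove all of these. What is new is the use of the manifold $T$, the choice of the example in (iii), and the resulting shortcuts.

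The last section of \cite{BL} concerns a different invariant, the signatures of quadratic forms. Its results (Theorems 1.5--1.7 there) are not treated in this note.

\section{Equivariant cohomology}

\subsection{Values and Thom classes}\label{parThom}

Let $W$ be a $G$-space. For $\alpha\in\Hr^j_G(W,M)$, we write $\alpha^\flat\in\Hr^j(W,M)$ for the underlying nonequivariant class. If $M=\Z/2$, the \emph{value} of $\alpha$ at $x\in W^G$ is its restriction $\alpha(x)\in\Hr^j(G,\Z/2)=\Z/2$. Values are multiplicative. The values of an integral class are those of its reduction mod $2$. For $j\geq1$, recall that reduction identifies $\Hr^j(G,\Z(j))$ with $\Z/2$, and that $\Hr^j(G,\Z(j+1))=0$.

Let $\omega$ be the generator of $\Hr^1(G,\Z(1))$. For every $\alpha$, the class $\omega\alpha$ has the same values as $\alpha$, it is killed by $2$, and $(\omega\alpha)^\flat=0$. We denote the indicator function of a component $V$ of $W^G$ by $\one_V$.

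\begin{lem}\label{lemThom}
Let $G$ act smoothly on a manifold $W$, and let $V$ be a component of $W^G$ of codimension $d$. There is a class $\sigma_V\in\Hr^d_G(W,\Z/2)$ with values $\one_V$ such that $\sigma_V^\flat$ is the class $[V]$ dual to $V$.
\end{lem}

\begin{proof}
Take the equivariant Thom class of an invariant tubular neighborhood of $V$, extended by zero. It vanishes on $W\setminus V$. Its restriction to $x\in V$ is the mod $2$ Euler class of the normal representation at $x$. This representation is a sum of $d$ sign characters, so its Euler class is $\omega^d\neq0$.
\end{proof}

For $W=X(\Cb)$, this proves Theorem \ref{thK}.

\subsection{Integral classes}

\begin{prop}\label{propintegral}
Let $V$ be a component of $X(\R)$. If $[V]\in\Hr^d(X(\Cb),\Z/2)$ has trivial Bockstein in $\Hr^{d+1}(X(\Cb),\Z)$, then $\one_V$ lies in the image of $\ev^d_X$.
\end{prop}

\begin{proof}
The elements $1+c$ and $1-c$ of $\Z[G]$ span a copy of $\Z(d)\oplus\Z(d+1)$, which is the preimage of the diagonal $\Z/2\subset\Z/2[G]$. The sequence
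\[
0\to\Z[G]\xrightarrow{2}\Z(d)\oplus\Z(d+1)\to\Z/2\to0
\]
is thus a pullback of $0\to\Z[G]\xrightarrow{2}\Z[G]\to\Z/2[G]\to0$. By Shapiro's lemma, its boundary map sends $\sigma_V$ to the Bockstein of $\sigma_V^\flat=[V]$, which is zero. So $\sigma_V$ is the sum of the reductions of a class with coefficients in $\Z(d)$ and of a class with coefficients in $\Z(d+1)$. The second has zero values, hence the first has values $\one_V$.
\end{proof}

Bocksteins are killed by $2$, so Theorem \ref{thA}\,(i) follows.

\subsection{Counting fixed points}

\begin{lem}\label{lemparity}
Let $G$ act smoothly on a closed $d$-manifold $T$, with $T^G$ finite. For all $\alpha\in\Hr^d_G(T,\Z/2)$, one has
\[
\sum_{x\in T^G}\alpha(x)=\int_T\alpha^\flat\quad\text{in }\Z/2.
\]
\end{lem}

\begin{proof}
For $\alpha=\sigma_{\{x\}}$ with $x\in T^G$, both sides are $1$. Subtracting such classes, we may assume that all values of $\alpha$ vanish. Then $\alpha$ comes from
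\[
\Hr^d_G(T,T^G,\Z/2)=\Hr^d_c\big((T\setminus T^G)/G,\Z/2\big).
\]
As $(T\setminus T^G)/G$ is a $d$-manifold, this group is generated by classes of points. Each point has two preimages in $T$, so $\int_T\alpha^\flat=0$.
\end{proof}

\begin{defn}
A \emph{test manifold} for a component $V$ of $X(\R)$ is a continuous equivariant map $f:T\to X(\Cb)$, with $T$ as in Lemma \ref{lemparity}, that sends an odd number of points of $T^G$ into $V$.
\end{defn}

\begin{prop}\label{proptest}
Let $f:T\to X(\Cb)$ be a test manifold for $V$.
\begin{enumerate}
\item The function $\one_V$ is not in the image of $\oev^{d-1}_X$.
\item Suppose $T$ oriented. If $\beta\in\Hr^d_G(X(\Cb),\Z(d))$ has values $\one_V$, then the integer $\int_Tf^*\beta^\flat$ is odd. In particular, if $f_*[T]\in\Hr_d(X(\Cb),\Z)$ is torsion, then $\one_V$ is not in the image of $\ev^d_X$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\alpha\in\Hr^d_G(X(\Cb),\Z/2)$ has values $\one_V$, then $\int_Tf^*\alpha^\flat=1$ by Lemma \ref{lemparity}. This proves (ii). It also shows that $\alpha$ is not a multiple of $\omega$, whence (i).
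\end{proof}

\subsection{Imaginary tori}\label{partori}

Let $A$ be a real abelian variety of dimension $d$. Write $A(\Cb)=\Cb^d/\Lambda$, with $c$ acting by conjugation on the coordinates. The image $T_A$ of $i\R^d$ in $A(\Cb)$ is a compact torus, because the vectors $\lambda-\bar\lambda$ with $\lambda\in\Lambda$ span $i\R^d$.

\begin{lem}\label{lemtorus}
If $A(\R)$ has $2^d$ components, then each contains exactly one point of $T_A^G$. Hence $T_A$ is a test manifold for each of them.
\end{lem}

\begin{proof}
As $c$ acts on $T_A$ by $-1$, it has $2^d$ fixed points there. If $x+iy$ represents a real point, with $x,y\in\R^d$, then so does $tx+iy$ for $t\in[0,1]$. Therefore every component of $A(\R)$ meets $T_A^G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}\,\textup{(ii)} and \textup{(iii)}]
Let $E$ be the real elliptic curve $\Cb/\Z[i]$, and set $A:=E^d$. The real locus of $A$ has $2^d$ components, one for each value of $\operatorname{Im}(z)\in(\frac12\Z/\Z)^d$. The cohomology of $A(\Cb)$ is torsion free, so Lemma \ref{lemtorus} and Proposition \ref{proptest}\,(i) prove (ii).

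For $d\geq2$, the formula
\[
\tau(z_1,\dots,z_d)=(-z_1,\ z_2+\tfrac12,\ z_3,\dots,z_d)
\]
defines an algebraic involution of $A$ over $\R$ with no fixed point in $A(\Cb)$. Let $p:A\to X:=A/\tau$ be the quotient map. The variety $X$ is smooth and projective.

The equation $\bar z=\tau(z)$ has no solution in $A(\Cb)$, as one sees on the real part of $z_2$. Hence $X(\R)=A(\R)/\tau$. Since $\tau$ preserves $\operatorname{Im}(z)$ on $A(\R)$, the map $p$ induces a bijection between the components of $A(\R)$ and those of $X(\R)$. So $p|_{T_A}$ is a test manifold for every component of $X(\R)$.

Finally, $\tau$ is homotopic to $(z_1,\dots,z_d)\mapsto(-z_1,z_2,\dots,z_d)$, which preserves $T_A$ and reverses its orientation. Thus
\[
p_*[T_A]=p_*\tau_*[T_A]=-p_*[T_A],
\]
and Proposition \ref{proptest}\,(ii) proves (iii).
\end{proof}

The proof of Theorem \ref{thA} is now complete. For $d=2$, the variety $A/\tau$ is a bielliptic surface whose real locus consists of four Klein bottles. Real bielliptic surfaces were classified by Catanese and Frediani \cite{CF}.

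\subsection{Spheres in complete intersections}

\begin{lem}\label{lemsphere}
Let $X\subset\Pb^N_\R$ be a smooth complete intersection with $X(\R)$ disconnected. Then each component $V$ of $X(\R)$ has a test manifold that is a sphere.
\end{lem}

\begin{proof}
By the Lefschetz theorem \cite[\S3.1]{Laz}, the pair $(\Pb^N(\Cb),X(\Cb))$ is $d$-connected. The preimage $\Sigma$ of $X(\Cb)$ in the unit sphere of $\Cb^{N+1}$ is therefore $(d-1)$-connected. Let $c$ act by $-1$ on $S^k=\R^k\cup\{\infty\}$. Send $S^0=\{0,\infty\}$ to two real vectors of $\Sigma$, one above $V$ and one above another component. For $1\leq k\leq d$, an equivariant map $S^{k-1}\to\Sigma$ extends over one hemisphere of $S^k$, and then equivariantly over the other. Compose the resulting map $S^d\to\Sigma$ with $\Sigma\to X(\Cb)$.
\end{proof}

\subsection{Enriques surfaces}\label{parEnriques}

This subsection is not used elsewhere. Let $S$ be a real Enriques surface with $S(\R)\neq\varnothing$, and let $Y\to S(\Cb)$ be its K3 cover. Conjugation lifts to two commuting involutions $c'$ and $c''$ of $Y$. The images of their fixed loci partition $S(\R)$ into two \emph{halves}. The next result is \cite[Theorem 2.8]{BL}. The same dichotomy occurs in \cite[\S5]{MvH}, and the use of $S(\Cb)/G$ below follows Nikulin \cite{Nik}.

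\begin{prop}
Let $E$ be a real elliptic curve with two real components, and let $X=S\times E^{d-2}$ with $d\geq2$. Then $\ev^d_X$ fails to be onto exactly when one half of $S$ is empty and some component of $S(\R)$ has odd Euler characteristic.
\end{prop}

\begin{proof}
The canonical bundle of $S(\Cb)$ is $L=(Y\times\Cb)/\{\pm1\}$. Its Chern class $\kappa$ generates the torsion of $\Hr^2(S(\Cb),\Z)$. A component $V$ of $S(\R)$ has isomorphic normal and tangent bundles, so Wu's formula gives $\kappa\cdot[V]=[V]^2=\chi(V)$ mod $2$.

Suppose that $c''$ has no fixed point and that some $\chi(V)$ is odd. Let $c$ act on $L$ by $(y,z)\mapsto(c'y,z)$. This action is trivial above $S(\R)$. Take a smooth section of $L|_{S(\R)}$ transverse to zero, extend it to $S(\Cb)$, and average it. The result is invariant, and transverse to zero near $S(\R)$. As $G$ acts freely off $S(\R)$, an invariant perturbation supported there makes it transverse everywhere. Its zero locus $T$ is an oriented invariant surface dual to $\kappa$. The set $T^G$ is finite and has $\kappa\cdot[V]=1$ points mod $2$ in $V$. Proposition \ref{proptest}\,(ii) applies to $T\times T_E^{d-2}$.

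In the other cases, it suffices to show that $\ev^2_S$ is onto, since $\ev^1_E$ is onto by Theorem \ref{thA}\,(i). If all $\chi(V)$ are even, each $[V]$ is orthogonal to the torsion of $\Hr^2(S(\Cb),\Z)$. By Poincar\'e duality and universal coefficients it lifts to an integral class, and Proposition \ref{propintegral} applies.

Suppose finally that both halves are nonempty. The closed $4$-manifold $Q:=S(\Cb)/G$ is the quotient of the simply connected space $Y$ by a finite group generated by elements with fixed points. So $Q$ is simply connected \cite{Arm}, and $\Hr^3(Q,\Z)=0$. In the spectral sequence $\Hr^p(Q,\mathcal H^q(G,\Z))\Rightarrow\Hr^{p+q}_G(S(\Cb),\Z)$, the row $q=1$ vanishes. The cokernel of the edge map $\ev^2_S$ thus embeds in $\Hr^3(Q,\Z)=0$.
\end{proof}

\section{Unramified cohomology}

\subsection{Large open subsets}

Call a Zariski open subset $U\subset X$ \emph{large} if its complement has codimension $\geq2$. By Bloch--Ogus theory (see \cite[(5.1) and (5.2)]{BW}), the group $\Hr^j_{\nr}(X,M)$ consists of those classes at the generic points of $X$ that come from $\Hr^j_G(U(\Cb),M)$ for some large $U$. Their values can be read on $U(\R)$, which is dense in $X(\R)$.

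For a $G$-space $W$, the sequence $0\to\Z(j)\to\Z[G]\to\Z(j-1)\to0$ yields an exact sequence
\begin{equation}\label{rc}
\Hr^{j-1}_G(W,\Z(j-1))\xrightarrow{\ \omega\ }\Hr^j_G(W,\Z(j))\xrightarrow{\ \flat\ }\Hr^j(W,\Z).
\end{equation}

\begin{lem}\label{lempurity}
Let $U\subset X$ be large.
\begin{enumerate}
\item For $j\leq2$, every class in $\Hr^j_G(U(\Cb),M)$ extends to $X(\Cb)$.
\item Every torsion class in $\Hr^4_G(U(\Cb),\Z)$ extends to $X(\Cb)$.
\item A class in $\Hr^4(X(\Cb),\Z)$ that vanishes on $U(\Cb)$ is algebraic.
\end{enumerate}
\end{lem}

\begin{proof}
Set $Z:=X\setminus U$. By stratification and the Thom isomorphism, cohomology with support in a closed subvariety of codimension $\geq e$ vanishes in degrees $<2e$. This gives (i). Now remove from $X$ a closed subset of $Z$ of codimension $\geq3$ in $X$, so that what remains of $Z$ is a smooth variety $Z^\circ$ of pure codimension $2$. The same vanishing gives an injection
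\[
\Hr^5_{G,Z(\Cb)}(X(\Cb),\Z)\hookrightarrow\Hr^1_G(Z^\circ(\Cb),\Z).
\]
The target is the first integral cohomology group of a space, so it is torsion free. This proves (ii). Likewise $\Hr^4_{Z(\Cb)}(X(\Cb),\Z)=\Hr^0(Z^\circ(\Cb),\Z)$, which proves (iii).
\end{proof}

\subsection{Constructing unramified classes}

We say that $\Hr^d(X(\Cb),\Z)$ has \emph{coniveau} $\geq2$ if each of its elements vanishes off a closed subvariety of $X_\Cb$ of codimension $\geq2$. Adding its conjugate, one may take this subvariety to be real.

\begin{prop}\label{propsurj}
Let $d\geq2$. If $\ev^d_X$ is onto and $\Hr^d(X(\Cb),\Z)$ has coniveau $\geq2$, then $\ev^{d-1}_{\nr,X}$ is onto.
\end{prop}

\begin{proof}
Choose $\beta\in\Hr^d_G(X(\Cb),\Z(d))$ with the desired values, and a large $U$ on which $\beta^\flat$ vanishes. By \eqref{rc}, one has $\beta|_U=\omega\gamma$ for some $\gamma\in\Hr^{d-1}_G(U(\Cb),\Z(d-1))$. The class $\gamma$ is unramified and has the same values as $\beta$.
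\end{proof}

\subsection{Obstructions in low degree}

\begin{prop}\label{propnonsurj}
Let $f:T\to X(\Cb)$ be an oriented test manifold for some component $V$. Assume that $d\leq3$, or that $d=4$ and $\int_Tf^*a=0$ for every algebraic class $a\in\Hr^4(X(\Cb),\Z)$. Then $\oev^{d-1}_{\nr,X}$ is not onto.
\end{prop}

\begin{proof}
Suppose that $\gamma\in\Hr^{d-1}_G(U(\Cb),\Z/2)$ has values $\one_V$, with $U$ large. If $d\leq3$, then $\gamma$ extends to $X(\Cb)$ by Lemma \ref{lempurity}\,(i), contrary to Proposition \ref{proptest}\,(i).

Let $d=4$. The Bockstein of $\gamma$ extends to a class $\beta\in\Hr^4_G(X(\Cb),\Z)$ by Lemma~\ref{lempurity}\,(ii). This class has values $\one_V$, since the Bockstein $\Hr^3(G,\Z/2)\to\Hr^4(G,\Z)$ is bijective. By Lemma \ref{lempurity}\,(iii), the class $2\beta^\flat$ is algebraic. So $\int_Tf^*\beta^\flat=0$, contrary to Proposition \ref{proptest}\,(ii).
\end{proof}

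Let $E_\lambda$ be the elliptic curve $y^2=x(x-1)(x-\lambda)$, for $\lambda\neq0,1$. It has two real components if $\lambda$ is real. The following lemma is the degeneration argument of Benoist and Ottem \cite{BO}, in the topological form given to it by Shen \cite{She}.

\begin{lem}\label{lemvanishing}
Let $S$ be a smooth projective complex surface. For all $\lambda$ outside a countable set, and every circle $C\subset E_\lambda(\Cb)$, the restriction to $S(\Cb)\times C$ of any algebraic class in $\Hr^4(S(\Cb)\times E_\lambda(\Cb),\Z)$ is pulled back from $S(\Cb)$.
\end{lem}

\begin{proof}
The relative Hilbert scheme of the family $(S\times E_\lambda)_\lambda$ has countably many irreducible components. Discard the images of those that do not dominate the $\lambda$-line. For the remaining $\lambda$, any curve $Z\subset S\times E_\lambda$ moves in a flat family over a smooth connected curve dominating that line.

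Let $B$ be the smooth completion of this curve, and let $\mathcal E\to B$ be the relatively minimal elliptic surface extending the pullback of $(E_\lambda)_\lambda$. Taking the closure of the family shows that $[Z]$ extends to $S(\Cb)\times\mathcal E(\Cb)$. The fibration $\mathcal E\to B$ has a section, and it has a singular fiber because its $j$-invariant is not constant. For such a fibration, $\pi_1(\mathcal E(\Cb))\to\pi_1(B(\Cb))$ is bijective \cite[Theorem II.2.3]{FM}. So the inclusion of $C$ in $\mathcal E(\Cb)$ is null-homotopic, and the lemma follows.
\end{proof}

\begin{prop}\label{propproduct}
Let $S$ be a smooth projective real surface such that $\ev^2_S$ is not onto. For all $\lambda\in\R$ outside a countable set, $\ev^3_{\nr,S\times E_\lambda}$ is not onto.
\end{prop}

\begin{proof}
Take $\lambda$ as in Lemma \ref{lemvanishing} and set $X:=S\times E_\lambda$. By Lemma \ref{lemtorus}, the circle $C:=T_{E_\lambda}$ has two fixed points $e_0$ and $e_1$, on different components of $E_\lambda(\R)$. Fix $s\in\Hr^0(S(\R),\Z/2)$ outside the image of $\ev^2_S$. If $\ev^3_{\nr,X}$ were onto, there would be a large $U$ and a class $\gamma\in\Hr^3_G(U(\Cb),\Z(3))$ with values $0$ above the component of $e_0$ and $s$ above that of $e_1$. By Lemma \ref{lempurity}\,(ii) and (iii), the class $\omega\gamma$ extends to some $\beta\in\Hr^4_G(X(\Cb),\Z)$, and $\beta^\flat$ is algebraic.

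The $G$-space $C\setminus\{e_0\}$ is the sign representation. Let $u\in\Hr^1_G(C,\{e_0\},\Z(1))$ be its Thom class, so that $u(e_1)=1$ and $u^\flat$ generates $\Hr^1(C,\Z)$. Let $\beta_0$ be the restriction of $\beta$ to $S(\Cb)\times\{e_0\}$. By the Thom isomorphism,
\[
\beta|_{S(\Cb)\times C}=\beta_0\times1+\delta\times u
\quad\text{for some }\delta\in\Hr^3_G(S(\Cb),\Z(3)).
\]
Evaluating on $S(\R)\times\{e_1\}$ shows that $\delta$ has values $s$. Lemma \ref{lemvanishing} and the K\"unneth formula give $\delta^\flat=0$. By \eqref{rc}, one has $\delta=\omega\varepsilon$ with $\varepsilon\in\Hr^2_G(S(\Cb),\Z(2))$. Then $\ev^2_S(\varepsilon)=s$, a contradiction.
\end{proof}

\subsection{The examples}\label{parexamples}

We use three known facts about complex varieties.
\begin{enumerate}[label=(\alph*)]
\item For a very general cubic fourfold, or a very general principally polarized abelian fourfold, the Hodge classes in $\Hr^4(X(\Cb),\Q)$ are the multiples of $h^2$, where $h$ is the polarization \cite[Chapter 1, Corollary 2.12 and its proof]{Huy}, \cite[Theorem 17.4.1]{BiL}.
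\item For a smooth complete intersection of two quadrics of dimension $d\geq4$, the group $\Hr^d(X(\Cb),\Z)$ has coniveau $\geq2$. Indeed, it is spanned by linear subspaces if $d$ is even, and it comes from a one-parameter family of $\frac{d-1}{2}$-planes if $d$ is odd \cite[Corollary 3.15 and Theorem 4.14]{Rei}.
\item For a general cubic hypersurface of dimension $d\geq5$, there is a closed subvariety $Z$ of codimension $\geq2$ such that $\Hr_d(Z(\Cb),\Z)\to\Hr_d(X(\Cb),\Z)$ is onto. One takes the locus swept out by Lewis's family of linear subspaces, together with a linear section if $d$ is even \cite[(3.7), pp.~213 and 220]{Lew}.
\end{enumerate}

Fact (c) passes to every smooth cubic $X$ of dimension $d\geq5$ by the argument of Fu and Tian \cite[Proposition 10]{FT}. Namely, the condition in (c) is constructible on the relative Hilbert scheme, so it holds generically on a component that surjects onto the space of smooth cubics. Thus $X$ is the central fiber of a smooth family $(X_t)$ over a disc, containing a flat family $(Z_t)$ that satisfies (c) for $t\neq0$. Over a smaller disc, the first family is topologically trivial and the total space of the second deformation retracts onto $Z_0(\Cb)$. Hence $Z_0$ satisfies (c), and $\Hr^d(X(\Cb),\Z)$ has coniveau $\geq2$ by Poincar\'e duality.

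\begin{proof}[Proof of Theorem \ref{thB}]
Let $S$ be the bielliptic surface of \S\ref{partori}. Assertion (i) holds for $S$ by Lemma \ref{lempurity}\,(i), and for a very general $S\times E_\lambda$ by Proposition \ref{propproduct}.

Smooth complete intersections have torsion free cohomology, so Theorem \ref{thA}\,(i) applies to them. The surjectivity statements in (ii) and (iii) then follow from Proposition \ref{propsurj} and from (b) and (c).

For the remaining statements, apply Proposition \ref{propnonsurj} to the sphere of Lemma \ref{lemsphere} or to the torus of Lemma \ref{lemtorus}. When $d=4$, it suffices by (a) to check that $f^*h=0$. The polarization is real, so $c^*h=-h$. On the other hand, $\Hr^2(T,\Z)$ is torsion free and $c$ acts trivially on it, both for the sphere and for the torus. Therefore $f^*h=0$.
\end{proof}

\end{document}
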